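\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dmPi}{\textsc{Diverse Multistage $\Pi$}}
\newcommand{\colPi}{\textsc{4-Colored Exact $\Pi$}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\problem}[4]{%
\begin{center}\begin{minipage}{0.95\textwidth}#1\\[4pt]
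\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\ \textbf{#3:} & #4
\end{tabularx}\end{minipage}\end{center}}

\title{The Optimal Number of Oracle Calls\\ for Diverse Multistage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a problem has to be solved again and again, it is often desirable that each solution differs from the previous one in at least $\ell$ elements. Kellerhals, Renken, and Zschoche showed that such a sequence can be found with $2^{O(\ell)}$ calls to a four-colored variant of the underlying problem, up to polynomial factors. The base of the exponential in their proof is $2^{20}$. We show that the optimal base is $\varphi^2=2.618\ldots$, the square of the golden ratio. Our algorithm is deterministic and handles any number of stages. For each $\eps>0$, it achieves the base $\varphi^2+\eps$ with single-exponential additional work. The matching lower bound is unconditional and holds for three stages, randomized algorithms, and arbitrarily many colors.
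\end{abstract}

\section{Introduction}

A \emph{diverse multistage} problem asks for one solution to each instance in a given sequence, such that consecutive solutions are far apart. Such problems were studied for paths by Fluschnik et al.~\cite{FNSZ} and for committees by Bredereck et al.~\cite{BFK}. Kellerhals, Renken, and Zschoche~\cite{KRZ} gave a general framework, whose setting is as follows. Every instance $I$ of a problem $\Pi$ comes with a base set $\cB(I)$ of size at most $|I|$ and a family $\cR(I)\subseteq 2^{\cB(I)}$ of solutions.

\problem{\dmPi}{Instances $I_1,\dots,I_\tau$ of $\Pi$ and a number $\ell\in\mathbb N_0$.}{Question}{Can one pick $S_i\in\cR(I_i)$ for every $i$ so that $|S_i\sd S_{i+1}|\ge\ell$ whenever $1\le i<\tau$?}

\problem{\colPi}{An instance $I$ of $\Pi$, a partition of $\cB(I)$ into four color classes, and numbers $n_1,\dots,n_4\in\mathbb N_0$.}{Output}{A member of $\cR(I)$ with exactly $n_j$ elements of color $j$ for each $j$, or a report that there is none.}

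The main theorem of~\cite{KRZ} turns an $f(r)\cdot|I|^{O(1)}$-time algorithm for \colPi{} into a $2^{O(\ell)}f(r_{\max})\cdot|J|^{O(1)}$-time algorithm for \dmPi. Here $r$ is any parameter, and $r_{\max}$ is its largest value among the stages of the input $J$. Up to polynomial factors, the proof uses $2^{20\ell+o(\ell)}$ calls to \colPi{} and $2^{40\ell+o(\ell)}$ further time. It replaces each solution family by a small \emph{$\ell$-diverse representative}, and the authors suggest improving these bounds as a direction for research.

Later frameworks concern collections of pairwise diverse solutions. Kumabe~\cite{Kum} developed max-distance sparsifiers, which extend diverse representatives to more reference sets. Ashok et al.~\cite{ACNST} reduced the number of oracle calls when the number and the size of the solutions are parameters. Eiben et al.~\cite{EKW} obtain running time $2^D$, up to polynomial factors, for problems with an efficient enumerating polynomial. Here $D$ is the sum of the required distances, which is $(\tau-1)\ell$ in our setting. We know of no earlier improvement of the multistage theorem of~\cite{KRZ}.

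\paragraph{Our contributions.}
We determine the best possible factor in front of $f(r_{\max})$. Throughout, $\varphi:=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:main}
Suppose that \colPi{} has an $f(r)\cdot|I|^{O(1)}$-time algorithm. Then \dmPi{} can be solved deterministically within each of the following time bounds:
\begin{enumerate}
\item[(i)] $\bigl((\varphi^2+\eps)^\ell\cdot f(r_{\max})+2^{O(\ell)}\bigr)\cdot|J|^{O(1)}$ for every fixed $\eps>0$,
\item[(ii)] $\bigl(\varphi^{2\ell}\cdot f(r_{\max})+2^{O(\ell\log\ell)}\bigr)\cdot|J|^{O(1)}$,
\item[(iii)] $4^{\ell+o(\ell)}\cdot f(r_{\max})\cdot|J|^{O(1)}$.
\end{enumerate}
In particular, $\varphi^{2\ell}\cdot|J|^{O(1)}$ calls to \colPi{} suffice.
\end{theorem}

The constant in the exponent $O(\ell)$ in (i) depends on $\eps$. Like the algorithm of~\cite{KRZ}, ours are \emph{black-box algorithms}: they know $\ell$ and the base sets, and they learn about the solution families only through calls to the colored problem. A call may return any valid answer. In this model our number of calls is optimal up to a polynomial factor.

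\begin{theorem}\label{thm:lower}
For every $\ell\ge1$, every black-box algorithm with error probability at most $1/3$ needs at least $\varphi^{2\ell}/(8\ell^4)$ calls in the worst case. This holds for $\tau=3$ and base sets of size at most $2\ell$, even if calls may use any number of colors.
\end{theorem}

Beyond the black-box model, replacing $\varphi^2+\eps$ by $\varphi^2-\eps$ in (i) would give an exponential speedup for circuit satisfiability (Proposition~\ref{prop:sat}). We also show that $\ell$-diverse representatives may need $3^\ell/(\ell+1)$ members (Proposition~\ref{prop:rep}). So the optimum cannot be reached by computing them more efficiently.

Part (iii) is a simple by-product, and it is the bound to use when $f$ is small. With the colored algorithms of~\cite{KRZ}, it lowers the base of the total running time from $2^{40}$ to $4$ for plurality voting, matroid independent sets, and (with randomization) perfect matchings. We do not determine the optimal base of the \emph{total} running time when $f$ is constant.

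\section{Preliminaries}

Let $[n]:=\{1,\dots,n\}$. Two sets $X,Y$ are \emph{far} from each other if $|X\sd Y|\ge\ell$. We take $f$ to be non-decreasing and at least one. We assume $1\le\ell\le|J|$, since in the remaining cases at most an emptiness test for each stage is needed. Let $U$ be the union of all base sets together with a set $D$ of $6\ell$ new elements, and let $n:=|U|$. The set $D$ is far from every solution of every stage.

A \emph{sign vector} is a map $\sigma\colon U\to\{-1,1\}$, and $\sigma(X):=\sum_{e\in X}\sigma(e)$. For all $X,Y\subseteq U$,
\begin{equation}\label{eq:lip}
\sigma(X)-\sigma(Y)\le|X\sd Y|.
\end{equation}
A \emph{query} to a family $\cF\subseteq2^U$ consists of two sign vectors $\sigma,\sigma'$ and two integers $a,a'$. It returns some $S\in\cF$ with $\sigma(S)\ge a$ and $\sigma'(S)\ge a'$, or reports that none exists. A query to $\cR(I)$ costs at most $(n+1)^4$ calls to \colPi: give $e$ the color $(\sigma(e),\sigma'(e))$, and try all color counts that satisfy both inequalities.

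Either inequality can express a lower bound on $|S\sd A|$. Indeed, $|S\sd A|=|A|+\sigma(S)$ if $\sigma$ is negative exactly on $A$. We may also \emph{translate} by a set $Z$, that is, replace every set $X$ by $X\sd Z$. This preserves distances. A query to the translated family is a query to the original family with the signs on $Z$ flipped and the thresholds shifted.

A family of maps on $U$ is \emph{$k$-injective} if, for every set of at most $k$ elements, one of the maps is injective on that set. We use the following known constructions.

\begin{lemma}\label{lem:tools}
Let $k\le n$. The following objects can be computed deterministically. The stated time also bounds their size.
\begin{enumerate}
\item[(a)] In $2^kk^{O(\log k)}n^{O(1)}$ time, a \emph{$k$-universal} family of subsets of $U$, that is, one whose intersections with any $k$-element set include all subsets of that set~\cite{NSS}.
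\item[(b)] In $n^{O(1)}$ time, a $k$-injective family of maps $U\to[k^2]$~\cite{NSS}.
\item[(c)] For each fixed integer $\alpha\ge2$, in $e^{k/\alpha+o(k)}n^{O(1)}$ time, a $k$-injective family of maps $U\to[\alpha k]$~\cite{GRWZ}.
\end{enumerate}
\end{lemma}

In~\cite{GRWZ}, part (c) is stated with the base $e(1-1/\alpha)^{\alpha-1}$, which is at most $e^{1/\alpha}$.

\section{The Improved Framework}

This section is devoted to Theorem~\ref{thm:main}, which we prove at its end. We process the stages from left to right and keep a summary of the solutions that can be reached so far. For families $\cF,\cA\subseteq2^U$, let
\[
\cF[\cA]:=\{S\in\cF\mid S\text{ is far from some }A\in\cA\}.
\]

\begin{definition}
A subfamily $\cK\subseteq\cF$ is a \emph{one-sided representative} of $\cF$ if every $B\subseteq U$ that is far from some member of $\cF$ is far from some member of $\cK$.
\end{definition}

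Alon, Jin, and Sudakov~\cite{AJS} proved, in the language of Hamming balls, that one-sided representatives of size at most $2^\ell$ exist and that this bound is tight. Our task is to compute a one-sided representative of $\cF[\cA]$, where $\cA$ summarizes the previous stage and $\cF$ is the solution family of the current one.

There are about $2^\ell$ relevant predecessors $A$ and about $2^\ell$ relevant successors $B$, and trying all combinations gives the base $4$. The central observation is that about $\varphi^{2\ell}$ pairs $(A,B)$ always suffice. The proof has three parts.
\begin{description}
\item[Trying all combinations.] Lemmata~\ref{lem:signs} and~\ref{lem:simple} give the base $4$. They also handle some easy cases later.
\item[Covering by pairs.] Suppose that each set in some family has a far predecessor and a far successor. Then a single pair $(A,B)$ works for roughly a $\varphi^{-2\ell}$ fraction of the family (Lemmata~\ref{lem:exclusive} and~\ref{lem:cover}).
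\item[Querying greedily.] We hash $U$ to a small universe and always query the pair that works for the most remaining candidates. A failed query rules out many candidates, and only about $2^\ell$ queries can succeed (Lemmata~\ref{lem:greedy} and~\ref{lem:stage}).
\end{description}

Random sign vectors have been used to detect large Hamming distances in~\cite{AJS,Kum}. We need a deterministic version.

\begin{lemma}\label{lem:signs}
In $2^{\ell+o(\ell)}n^{O(1)}$ time one can compute a family $\Sigma$ of sign vectors such that, for all far sets $X,Y\subseteq U$, some $\sigma\in\Sigma$ satisfies $\sigma(X)-\sigma(Y)\ge\ell$.
\end{lemma}

\begin{proof}
Identify $U$ with $[n]$. Consider each member $T$ of an $\ell$-universal family, each $j\in[n]$, and each $s\in\{-1,1\}$. Put into $\Sigma$ the vector that is $1$ on $[j]\cap T$, is $-1$ on $[j]\setminus T$, and is $s$ outside $[j]$.

Given $X$ and $Y$, choose $j$ such that $[j]$ contains exactly $\ell$ elements of $X\sd Y$. Choose $T$ to contain, among these elements, exactly those in $X$. Then $[j]$ contributes $\ell$ to $\sigma(X)-\sigma(Y)$. For one of the two choices of $s$, the other elements contribute a non-negative amount.
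\end{proof}

\begin{lemma}\label{lem:simple}
Given $\cA\ne\emptyset$, a one-sided representative of $\cF[\cA]$ of size $2^{\ell+o(\ell)}n^{O(1)}$ can be computed with $|\cA|\cdot2^{\ell+o(\ell)}n^{O(1)}$ queries to $\cF$ and as much further time.
\end{lemma}

\begin{proof}
For each $\sigma\in\Sigma$, find a member $S_\sigma$ of $\cF[\cA]$ that maximizes $\sigma$, unless $\cF[\cA]$ is empty. To do so, try all $A\in\cA$ and all thresholds between $-n$ and $n$. Output the sets $S_\sigma$. If $B$ is far from $S\in\cF[\cA]$, then some $\sigma\in\Sigma$ satisfies $\sigma(S_\sigma)-\sigma(B)\ge\sigma(S)-\sigma(B)\ge\ell$. By~\eqref{eq:lip}, $B$ is far from $S_\sigma$.
\end{proof}

We come to the combinatorial core. Let $\cP,\cQ\subseteq2^{[N]}$. Call a pair $(P,Q)\in\cP\times\cQ$ \emph{exclusive} if there is a \emph{witness} $W\subseteq[N]$ such that $P$ is the only member of $\cP$ far from $W$, and $Q$ is the only member of $\cQ$ far from $W$.

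The next lemma is a set-pair inequality in the tradition of Bollob\'as~\cite{Bol}. As in the proof for one family in~\cite{AJS}, we exhibit disjoint events of large probability. The new ingredient is a random score on pairs, with a third color that rewards disagreement between the two sets.

\begin{lemma}\label{lem:exclusive}
There are at most $12\varphi^{2\ell}$ exclusive pairs.
\end{lemma}

\begin{proof}
Let $0<q\le1/2$. Color the elements of $[N]$ independently with $+$, $-$, and $0$, with probabilities $q$, $q$, and $1-2q$, respectively. For $X,Y\subseteq[N]$, let $\Phi(X,Y)$ be the sum of the following contributions over all elements $e$.
\[
\begin{array}{c|ccc}
\text{color of }e & e\notin X\cup Y & e\in X\sd Y & e\in X\cap Y\\\hline
+ & 0 & 1 & 2\\
0 & 0 & 1 & 0\\
- & 0 & -1 & -2
\end{array}
\]
The table shows that $\Phi(\emptyset,\emptyset)=0$, that adding one element to one argument changes $\Phi$ by $\pm1$, and that
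\begin{equation}\label{eq:sub}
\Phi(X,Y)\le\Phi(X,\emptyset)+\Phi(\emptyset,Y).
\end{equation}
A pair \emph{wins} if it is the unique maximizer of $\Phi$ on $\cP\times\cQ$. We bound from below the probability that an exclusive pair $(P,Q)$ wins.

Fix a witness $W$ for the pair. Translate all sets by $W$, and exchange the colors $+$ and $-$ on $W$. This preserves the distribution of the coloring, and it changes all scores by the same additive constant. We may therefore assume $W=\emptyset$. Then $|P|,|Q|\ge\ell$, while all members of $\cP\setminus\{P\}$ and of $\cQ\setminus\{Q\}$ have fewer than $\ell$ elements.

We claim that $(P,Q)$ wins whenever
\begin{equation}\label{eq:event}
\Phi(P,Q)-\Phi(\emptyset,Q)\ge\ell
\quad\text{and}\quad
\Phi(P,Q)-\Phi(P,\emptyset)\ge\ell.
\end{equation}
Let $P'\in\cP\setminus\{P\}$ and $Q'\in\cQ\setminus\{Q\}$. We have $\Phi(P',Q)\le\Phi(\emptyset,Q)+|P'|<\Phi(P,Q)$, and likewise $\Phi(P,Q')<\Phi(P,Q)$. Moreover, \eqref{eq:sub} and~\eqref{eq:event} give
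\[
\Phi(P,Q)\ge2\Phi(P,Q)-\Phi(P,\emptyset)-\Phi(\emptyset,Q)\ge2\ell>|P'|+|Q'|\ge\Phi(P',Q').
\]
This proves the claim.

To estimate the probability of~\eqref{eq:event}, define independent signs $\xi_e\in\{-1,1\}$ for $e\in P\cup Q$. For $e\in P\cap Q$, let $\xi_e=1$ exactly if $e$ has color $+$, which happens with probability $q$. For $e\in P\sd Q$, let $\xi_e=1$ exactly if $e$ has color $+$ or $0$, which happens with probability $1-q$. By the table, \eqref{eq:event} says that
\[
\sum_{e\in P}\xi_e\ge\ell\quad\text{and}\quad\sum_{e\in Q}\xi_e\ge\ell.
\]
Recall that a sum of independent signs, each positive with probability at least $1/2$, is non-negative with probability at least $1/2$. Let $c:=|P\cap Q|$.
\begin{description}
\item[Case 1: $c\le\ell$.] Take $q=\varphi^{-2}$, so that $1-q=\varphi^{-1}>1/2$. Select all of $P\cap Q$, and select $\ell-c$ elements from each of $P\setminus Q$ and $Q\setminus P$. It suffices that all selected signs are positive and that the unselected signs have a non-negative sum in each of $P\setminus Q$ and $Q\setminus P$. This has probability at least
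\[
\tfrac14\,q^c(1-q)^{2(\ell-c)}=\tfrac14\,\varphi^{-2\ell}.
\]
\item[Case 2: $c>\ell$.] Take $q=1/2$ and select $\ell$ elements of $P\cap Q$. It suffices that the selected signs are positive and that the unselected signs have a non-negative sum in each of $P\cap Q$, $P\setminus Q$, and $Q\setminus P$. This has probability at least $2^{-\ell}/8$.
\end{description}
For a fixed $q$, the winning events of distinct pairs are disjoint. Hence at most $4\varphi^{2\ell}$ exclusive pairs fall under Case~1, and at most $8\cdot2^\ell\le8\varphi^{2\ell}$ fall under Case~2.
\end{proof}

We remove the uniqueness requirement by random subsampling, in the manner of Valiant and Vazirani~\cite{VV}. A pair $(P,Q)$ \emph{covers} a set $W$ if $W$ is far from both $P$ and $Q$.

\begin{lemma}\label{lem:cover}
Let $\cP,\cQ,\cW\subseteq2^{[N]}$ be non-empty, and let every member of $\cW$ be covered by a pair in $\cP\times\cQ$. Then some pair in $\cP\times\cQ$ covers at least $\rho|\cW|$ members of $\cW$, where $\rho:=\varphi^{-2\ell}/(342(N+1)^2)$.
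\end{lemma}

\begin{proof}
For $W\in\cW$, let $a(W),b(W)\in[2^N]$ be the numbers of members of $\cP$ and of $\cQ$ that are far from $W$. There are integers $x,y$ such that the family $\cW'$ of those $W$ with $2^x\le a(W)<2^{x+1}$ and $2^y\le b(W)<2^{y+1}$ has size at least $|\cW|/(N+1)^2$.

Independently, keep each member of $\cP$ with probability $2^{-x-2}$ and each member of $\cQ$ with probability $2^{-y-2}$. Call the resulting families $\cP'$ and $\cQ'$. Let $W\in\cW'$ and $\mu:=a(W)2^{-x-2}\in[1/4,1/2)$. Exactly one member of $\cP'$ is far from $W$ with probability
\[
\mu(1-2^{-x-2})^{a(W)-1}\ge\mu(1-\mu)\ge3/16.
\]
The same holds, independently, for $\cQ'$. Thus, for some outcome, at least $9|\cW'|/256$ members of $\cW'$ are witnesses of exclusive pairs of $\cP'\times\cQ'$. By Lemma~\ref{lem:exclusive}, one such pair has at least $9|\cW'|/(256\cdot12\varphi^{2\ell})\ge\rho|\cW|$ witnesses in $\cW$. It covers all of them.
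\end{proof}

Lemma~\ref{lem:cover} suggests the greedy covering algorithm~\cite{Lov}. However, the successors are not known in advance. We therefore start with all possible successors and discard each one as soon as we find a reachable solution far from it. Color-coding~\cite{AYZ} keeps the lists of successors and candidates small.

\begin{lemma}\label{lem:greedy}
Let $\cA\ne\emptyset$ and $h\colon U\to[N]$ be given, where $6\ell\le N\le n^{O(1)}$. Suppose that all members of $\cF[\cA]$ have fewer than $2\ell$ elements. With $\varphi^{2\ell}n^{O(1)}$ queries to $\cF$ and $|\cA|(N/\ell)^{O(\ell)}n^{O(1)}$ further time, one can compute a family $\cK_h\subseteq\cF[\cA]$ of size $2^{\ell+o(\ell)}n^{O(1)}$ with the following property. If $S\in\cF$ is far from $A\in\cA$ and from $B\subseteq U$, where $|B|<\ell$ and $h$ is injective on $A\cup S\cup B$, then $B$ is far from a member of $\cK_h$.
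\end{lemma}

\begin{proof}
A query may return a set on which $h$ is not injective. To account for this, define for $S\subseteq U$ and $P\subseteq[N]$
\[
S^+:=h(S)\cup\{N+1,\dots,N+|S|-|h(S)|\},
\qquad
\lambda(S,P):=|S|+|P|-2|S\cap h^{-1}(P)|.
\]
The condition $\lambda(S,P)\ge\ell$ can be used in a query, with the sign vector that is negative exactly on $h^{-1}(P)$. Since $|S^+\sd P|=|S|+|P|-2|h(S)\cap P|$, we have
\begin{equation}\label{eq:h1}
\lambda(S,P)\le|S^+\sd P|,
\end{equation}
with equality if $h$ is injective on $S$. If $h$ is injective on $X\subseteq U$, then $|h(X)|=|X|$ and $|S\cap X|\le|h(S)\cap h(X)|$. In that case,
\begin{equation}\label{eq:h2}
|S^+\sd h(X)|\le|S\sd X|,
\end{equation}
with equality if $h$ is injective on $S\cup X$.

Start with $\cK_h:=\emptyset$ and
\begin{align*}
\cP&:=\{h(A)\mid A\in\cA,\ h\text{ is injective on }A\},\\
\cQ&:=\{Q\subseteq[N]\mid|Q|<\ell\},\qquad
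\cW:=\{W\subseteq[N]\mid|W|<2\ell\}.
\end{align*}
Repeat the following round.
\begin{description}
\item[Step 1.] Delete from $\cW$ all sets not covered by any pair in $\cP\times\cQ$. Stop if $\cW=\emptyset$.
\item[Step 2.] By exhaustive search, find a pair $(P,Q)\in\cP\times\cQ$ that covers the most members of $\cW$. Query for an $S\in\cF$ with $\lambda(S,P)\ge\ell$ and $\lambda(S,Q)\ge\ell$.
\item[Step 3.] If the query fails, delete from $\cW$ all sets covered by $(P,Q)$. If it returns $S$, add $S$ to $\cK_h$ and delete from $\cQ$ all sets far from $S^+$.
\end{description}
By~\eqref{eq:h1} and~\eqref{eq:h2}, every returned set is far from a member of $\cA$. It therefore lies in $\cF[\cA]$ and has fewer than $2\ell$ elements.

\emph{Running time.} By Lemma~\ref{lem:cover}, each failed query removes at least a $\rho$ fraction of $\cW$. Since $|\cW|\le2^N$ initially, at most $\lceil N/\rho\rceil=\varphi^{2\ell}n^{O(1)}$ queries fail.

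Let $S_j$ be the set returned by the $j$-th successful query, and let $Q_j$ be the member of $\cQ$ used in that query. By~\eqref{eq:h1}, $Q_j$ is far from $S_j^+$. It is not far from $S_i^+$ for $i<j$, since it would otherwise have been deleted. Let $\Sigma$ be the family of Lemma~\ref{lem:signs} for the universe $[N+2\ell]$. By that lemma and~\eqref{eq:lip}, there is a $\sigma_j\in\Sigma$ with
\[
\sigma_j(S_j^+)\ge\sigma_j(Q_j)+\ell>\sigma_j(S_i^+)\qquad\text{for all }i<j.
\]
Hence the pairs $(\sigma_j,\sigma_j(S_j^+))$ are distinct. As $|S_j^+|<2\ell$, at most $4\ell|\Sigma|=2^{\ell+o(\ell)}n^{O(1)}$ queries succeed. This also bounds $|\cK_h|$. Finally, $|\cP|\le|\cA|$ and $|\cQ|,|\cW|\le(eN/(2\ell))^{2\ell}$, which gives the claimed time.

\emph{Correctness.} Let $A,S,B$ be as in the statement. Then $S^+=h(S)$ initially lies in $\cW$ and is covered by $(h(A),h(B))\in\cP\times\cQ$. Step~3 never deletes $h(S)$ from $\cW$: if $(P,Q)$ covers $h(S)$, then equality in~\eqref{eq:h1} makes $S$ a valid answer to the query. Since $\cW$ is empty at the end, Step~1 deletes $h(S)$. This is only possible after $h(B)$ has been deleted from $\cQ$. So some $\widehat S\in\cK_h$ has $|\widehat S^+\sd h(B)|\ge\ell$, and $\widehat S$ is far from $B$ by~\eqref{eq:h2}.
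\end{proof}

It remains to reduce to the case of small sets. As in~\cite{KRZ}, we first search for solutions that are very far apart.

\begin{lemma}\label{lem:stage}
Let $\cA\ne\emptyset$ and a $6\ell$-injective family $H$ of maps $U\to[N]$ be given, where $6\ell\le N\le n^{O(1)}$. A one-sided representative of $\cF[\cA]$ of size $|H|2^{\ell+o(\ell)}n^{O(1)}$ can be computed with $2|\cA|+|H|\varphi^{2\ell}n^{O(1)}$ queries to $\cF$ and $|\cA||H|(N/\ell)^{O(\ell)}n^{O(1)}$ further time.
\end{lemma}

\begin{proof}
We proceed in four steps.
\begin{description}
\item[Step 1.] With one query for each $A\in\cA$, search for some $Z\in\cF[\cA]$. If there is none, output the empty family. Otherwise translate by $Z$, so that $\emptyset\in\cF[\cA]$. The translation is undone in the output.
\item[Step 2.] With one query for each $A\in\cA$, search for some $S\in\cF[\cA]$ with $|S|\ge2\ell$. If there is one, output $\{\emptyset,S\}$. By the triangle inequality, every set is far from $\emptyset$ or from $S$. From now on, all members of $\cF[\cA]$ have fewer than $2\ell$ elements.
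\item[Step 3.] If some $A\in\cA$ has $|A|\ge3\ell$, then $A$ is far from all members of $\cF[\cA]$. Hence $\cF[\cA]=\cF[\{A\}]$, and we finish by applying Lemma~\ref{lem:simple} to $\{A\}$.
\item[Step 4.] Otherwise output $\cK:=\{\emptyset\}\cup\bigcup_{h\in H}\cK_h$, with $\cK_h$ from Lemma~\ref{lem:greedy}.
\end{description}
To verify Step~4, let $B$ be far from $S\in\cF[\cA]$, and let $A\in\cA$ be far from $S$. If $|B|\ge\ell$, then $B$ is far from $\emptyset\in\cK$. Otherwise $|A\cup S\cup B|<6\ell$, so some $h\in H$ is injective on this set. Then $B$ is far from a member of $\cK_h$. The resource bounds follow from Lemmata~\ref{lem:simple} and~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF_i:=\cR(I_i)$. Define $\mathcal L_0:=\{D\}$ and $\mathcal L_i:=\cF_i[\mathcal L_{i-1}]$. Then $\mathcal L_1=\cF_1$, and in general $\mathcal L_i$ consists of the last sets of the valid sequences for $I_1,\dots,I_i$.

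Put $\cK_0:=\{D\}$. For $i=1,\dots,\tau$, compute a one-sided representative $\cK_i$ of $\cF_i[\cK_{i-1}]$. By induction, $\cF_i[\cK_{i-1}]=\cF_i[\mathcal L_{i-1}]=\mathcal L_i$, so $\cK_i$ is a one-sided representative of $\mathcal L_i$. Since $D$ is far from every solution, $\cK_i$ is empty exactly if $\mathcal L_i$ is. We reject as soon as some $\cK_i$ is empty. Otherwise we accept, and we recover a valid sequence by going backwards through the families $\cK_i$.

For (iii), compute each $\cK_i$ by Lemma~\ref{lem:simple}. Each stage then takes $4^{\ell+o(\ell)}n^{O(1)}$ queries and as much further time.

For (i) and (ii), use Lemma~\ref{lem:stage}. Its bound on the output size does not depend on $|\cA|$. In total we therefore make $\tau|H|\varphi^{2\ell}n^{O(1)}$ calls to \colPi{} and spend $\tau|H|^2(N/\ell)^{O(\ell)}n^{O(1)}$ further time. For (ii), take $H$ from Lemma~\ref{lem:tools}(b) with $k=6\ell$, so that $N=36\ell^2$ and $|H|=n^{O(1)}$. For (i), choose an integer $\alpha\ge2$ with $\varphi^2e^{6/\alpha}<\varphi^2+\eps$ and take $H$ from Lemma~\ref{lem:tools}(c). Then $N=6\alpha\ell$ and $|H|\le e^{6\ell/\alpha+o(\ell)}n^{O(1)}$.
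\end{proof}

As in~\cite{KRZ}, the algorithm for \colPi{} may be a Monte Carlo algorithm. If $M$ is our bound on the number of calls, run each call with error probability $p/M$, and abort if the bound on the calls or on the time is exceeded. The result is then correct with probability at least $1-p$.

\section{Lower Bounds}

We now show that the base $\varphi^2$ cannot be lowered. We construct three stages such that the middle solution must belong to an error-correcting code $\cT$ of size about $\varphi^{2\ell}$. The other sets of the same cardinality are also solutions of the middle stage, and they hide the codewords from the colored problem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The sum $\sum_{k=0}^{\lfloor\ell/2\rfloor}\binom{\ell-k}{k}$ is the Fibonacci number $F_{\ell+1}\ge\varphi^{\ell-1}$, and it has at most $\ell$ terms. Choose $k$ such that $m:=\ell-k$ satisfies $\binom mk\ge\varphi^{\ell-1}/\ell$. Following Graham and Sloane~\cite{GS}, choose $z\in\mathbb Z_m$ such that
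\[
\cC:=\Bigl\{X\subseteq\mathbb Z_m\Bigm||X|=k,\ \sum_{x\in X}x=z\Bigr\}
\]
has at least $\binom mk/m\ge\varphi^{\ell-1}/\ell^2$ members. Exchanging a single element changes the sum, so distinct members of $\cC$ are at distance at least four.

The base set consists of two disjoint copies $L$ and $R$ of $\mathbb Z_m$. Write $X_L$ and $X_R$ for the copies of $X\subseteq\mathbb Z_m$, and let $\cT:=\{X_L\cup Y_R\mid X,Y\in\cC\}$. Distinct members of $\cT$ are also at distance at least four, and $|\cT|\ge\varphi^{2\ell-2}/\ell^4$. For a hidden family $\cH\subseteq\cT$, define the solution families
\begin{align*}
\cF_1&:=\{L\setminus X_L\mid X\in\cC\},\qquad
\cF_3:=\{R\setminus Y_R\mid Y\in\cC\},\\
\cF_2&:=\{S\subseteq L\cup R\mid|S|=2k,\ S\notin\cT\}\cup\cH.
\end{align*}
For $|S|=2k$ and $A=L\setminus X_L$, we have $|S\sd A|=2k+(m-k)-2|S\cap A|=\ell-2|S\cap A|$. So $S$ is far from $A$ exactly if $S\cap L\subseteq X_L$. Likewise, $S$ is far from $R\setminus Y_R$ exactly if $S\cap R\subseteq Y_R$. Since $|S|=2k$, both hold exactly if $S=X_L\cup Y_R$. Thus we have a yes-instance if and only if $\cH\ne\emptyset$.

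Calls on $\cF_1$ and $\cF_3$ are answered independently of $\cH$. Consider a call on $\cF_2$, with any number of colors.
\begin{description}
\item[Case 1: no set of size $2k$ has the requested color counts.] Report that there is no solution.
\item[Case 2: at least two such sets exist.] Then the count of some color lies strictly between zero and the size of its class. Take any set with the requested counts and exchange one element within that class. The two sets are at distance two, so one of them is not in $\cT$. Return that set. This answer does not depend on $\cH$.
\item[Case 3: exactly one such set $S$ exists.] The answer depends on $\cH$ only through whether $S\in\cH$. We say that the call \emph{probes} $S$.
\end{description}
Suppose that an algorithm makes at most $M$ calls. In its run on $\cH=\emptyset$, some $T\in\cT$ is probed with probability at most $M/|\cT|$. For fixed random bits, the runs on $\cH=\emptyset$ and on $\cH=\{T\}$ coincide unless $T$ is probed. The two acceptance probabilities must differ by at least $1/3$. Hence $M\ge|\cT|/3\ge\varphi^{2\ell}/(8\ell^4)$.
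\end{proof}

The same construction says something about algorithms that may inspect the instances. It applies to running times of the form in Theorem~\ref{thm:main}(i), including the additive term.

\begin{proposition}\label{prop:sat}
There is a problem $\Pi$ with a parameter $r$ such that \colPi{} is solvable in $2^r|I|^{O(1)}$ time and the following holds. If \dmPi{} with $\tau=3$ is solvable in $((\varphi^2-\eps)^\ell2^{r_{\max}}+2^{O(\ell)})|J|^{O(1)}$ time for some $0<\eps<1$, then there is a $\delta>0$ such that the satisfiability of Boolean circuits $\Gamma$ with $v$ inputs can be decided in $(2-\delta)^v|\Gamma|^{O(1)}$ time.
\end{proposition}

\begin{proof}
An instance of $\Pi$ lists $L$, $R$, $k$, and $z$, and says which of $\cF_1,\cF_2,\cF_3$ is its solution family. For $\cF_1$ and $\cF_3$ we set $r:=0$. For these instances, the colored problem is solved in polynomial time by a dynamic program over the elements that stores the four counts and the sum modulo $m$.

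An instance for $\cF_2$ also contains a circuit $\Gamma$ with $v$ inputs and a number $t\le v$, and we set $r:=v-t$. Number the members of $\cT$ lexicographically, starting from zero. The number of a given member can be computed in polynomial time, because a similar dynamic program counts the members of $\cC$ with a given prefix. Put $T$ into $\cH$ if $\Gamma$ has a satisfying assignment whose first $t$ bits are the $t$ lowest bits of the number of $T$. The three cases above then solve the colored problem in $2^r|I|^{O(1)}$ time.

Let the additive term of the assumed algorithm be $2^{c\ell}$, where we may take $c\ge2$. Given $\Gamma$ with $v\ge2c$, set $\ell:=\lfloor v/(2c)\rfloor$, choose $k$ and $z$ as above, and set $t:=\lfloor\log_2|\cT|\rfloor\le2\ell\le v$. All $t$-bit strings occur, so the three stages form a yes-instance exactly if $\Gamma$ is satisfiable. Moreover, $2^{r_{\max}}\le2^{v+1}/|\cT|=O(\ell^42^v\varphi^{-2\ell})$. The assumed algorithm thus runs in time
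\[
\bigl(2^v(1-\eps/\varphi^2)^\ell+2^{v/2}\bigr)|\Gamma|^{O(1)},
\]
which has the claimed form because $\ell$ is linear in $v$.
\end{proof}

Finally, we explain why we had to leave the approach of~\cite{KRZ}. There, a subfamily of $\cF$ is called an \emph{$\ell$-diverse representative} if every pair $(A,B)$ that covers a member of $\cF$ also covers a member of the subfamily.

\begin{proposition}\label{prop:rep}
There is a family $\cF$ of at least $3^\ell/(\ell+1)$ sets, on at most $2\ell$ elements, whose only $\ell$-diverse representative is $\cF$ itself.
\end{proposition}

\begin{proof}
By the binomial theorem, some $k$ satisfies $2^{\ell-k}\binom\ell k\ge3^\ell/(\ell+1)$. Take disjoint sets $L,R$ with $|L|=\ell-k$ and $|R|=\ell$, and let $\cF:=\{X\cup Y\mid X\subseteq L,\ Y\subseteq R,\ |Y|=k\}$. Given $S=X\cup Y\in\cF$, put $A:=L\setminus X$ and $B:=X\cup(R\setminus Y)$. Every $S'=X'\cup Y'\in\cF$ satisfies
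\[
|S'\sd A|=\ell-|X\sd X'|
\quad\text{and}\quad
|S'\sd B|=\ell+|X\sd X'|-|Y\sd Y'|.
\]
Both values are at least $\ell$ exactly if $S'=S$. So every $\ell$-diverse representative contains $S$.
\end{proof}

Each call returns at most one solution. Collecting an $\ell$-diverse representative can therefore take exponentially more calls than solving the whole multistage problem.

\section{Conclusion}

Up to polynomial factors, $\varphi^{2\ell}$ calls to the four-colored problem are necessary and sufficient for solving diverse multistage problems. Neither randomization nor additional colors lower the base, and three stages are already as hard as any number of stages.

Two questions remain. First, can the additive term in Theorem~\ref{thm:main}(i) be removed? It comes from the exhaustive search for the best pair in Lemma~\ref{lem:greedy}. For constant $f$, our results only place the optimal base of the total black-box running time between $\varphi^2$ and $4$. Second, does every family have an $\ell$-diverse representative of size $3^{\ell+o(\ell)}$, matching Proposition~\ref{prop:rep}?

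\end{document}
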